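\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Cone}{\mathsf{Cone}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Img}{\mathsf{Im}}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sHom}{\mathcal{H}om}
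\newcommand{\lar}{\longrightarrow}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Rouquier dimension of nodal and other singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bounded derived category of a projective nodal curve over any field, commutative or not, has Rouquier dimension one. The same holds for curves with seminormal or simple singularities. For an arbitrary reduced projective curve, the dimension exceeds the largest dimension of its local rings by at most one.
\end{abstract}

\maketitle

\section{Introduction}

The dimension of a triangulated category was introduced by Rouquier \cite{Rouquier}. It counts the cones needed to build all objects from a single one. Orlov \cite{Orlov} proved that $D^b(\Coh X)$ has dimension one for every smooth projective curve $X$, and conjectured that it has dimension $\dim X$ for every smooth quasi-projective variety. His theorem was extended to orbifold curves in \cite{BGR}.

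For singular curves, the known general results are estimates. Burban and Drozd \cite{BDtilting} obtained the upper bound two for rational curves with nodes and cusps. The value one is known in derived-tame cases, such as cycles of projective lines; see \cite{BDtilting, BDcurves}. Burban, Drozd and Gavran \cite{BDG} gave upper bounds for all reduced curves in terms of chains of partial normalizations. In the affine setting, Drozd \cite{Drozd} proved the bound two for Backstr\"om rings, and the bound one is known for one-dimensional local rings of finite Cohen--Macaulay type \cite{AAITY}. These results leave open the dimension of a projective nodal curve. To our knowledge, it was unknown even for an irreducible rational curve with two nodes.

This work settles the question: \emph{the dimension is always one}. There is no restriction on the base field, the dual graph or the genera of the components, and the curve may be non-commutative. We also treat all seminormal and all simple singularities.

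The local input for nodes is the idea underlying the classification of real nodal orders by Burban and Drozd \cite{BDreal}: a nodal order $A$ with radical $J$ is the pull-back of its hereditary cover $H$ and its semi-simple quotient $A/J$ over $H/J$. Applied to complexes, as in \cite{BDnodal, Drozd}, this square builds every object from two hereditary layers and one semi-simple layer, which explains the bound two. We show that the semi-simple layer can be merged with one of the other two. For the global argument we borrow from Orlov \cite{Orlov} the separation of a sheaf into a part of large slope and a part of small slope. On a singular curve these parts interact at the singular points, and most of our work consists in controlling this interaction.

The paper is organized as follows.

\smallskip
\noindent
Section \ref{S:Basic} introduces the two classes of singularities we deal with, gives examples, and collects standard facts on morphisms in derived categories of curves.

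\smallskip
\noindent
Section \ref{S:Local} is local. Its main result is Theorem \ref{T:Local}, which writes any complex as a single cone, adapted to a prescribed submodule of its generic fibre.

\smallskip
\noindent
In Section \ref{S:Regular}, we construct global approximations whose twists do not depend on the complex being approximated. The key statement is Proposition \ref{P:Approx}.

\smallskip
\noindent
The main results are proved in Section \ref{S:Main}. Theorem \ref{T:Main} gives the value one. Theorem \ref{T:General} determines the dimension of an arbitrary reduced curve, up to one, in terms of its local rings.

\smallskip
\noindent
\emph{List of notation}.
\begin{itemize}
\item Throughout, $\kk$ is an arbitrary field and $X$ is a reduced projective $\kk$-scheme of pure dimension one. Points of $X$ are closed points.
\item We fix a finite morphism $\pi: X \to \PP^1$ and put $\cO_X(1) = \pi^*\cO_{\PP^1}(1)$.
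\item Let $G$ be an object of a triangulated category $\mathcal T$.
\begin{itemize}
\item $\gen{G} = \gen{G}_1$ consists of the direct summands of finite direct sums of shifts of $G$. If only the shifts $G[i]$ with $|i| \le N$ are allowed, we write $\gen{G}^N$.
\item $\gen{G}_{n+1}$ consists of the direct summands of objects $E$ which fit into a distinguished triangle $E' \to E \to E'' \to E'[1]$ with $E' \in \gen{G}_n$ and $E'' \in \gen{G}$.
\item $\dim \mathcal T$ is the least $n$ such that $\mathcal T = \gen{G}_{n+1}$ for some $G$.
\end{itemize}
\item The \emph{fibre} of a morphism $f$ is $\Cone(f)[-1]$.
\end{itemize}

\section{Basic features of non-commutative curves}\label{S:Basic}

Let $K$ be the product of the function fields of the components of $X$.

\begin{definition}
An \emph{order} on $X$ is a non-zero coherent torsion free $\cO_X$-algebra $\cA$ such that $Q = \cA \otimes K$ is semi-simple. We write $D^b(\cA)$ for the bounded derived category of coherent left $\cA$-modules. The stalks $A = \cA_x$ are called \emph{local orders}, and $D^b(A)$ is the bounded derived category of finitely generated $A$-modules. A \emph{lattice} is a torsion free coherent (or finitely generated) module.
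\end{definition}

For $\cA = \cO_X$ we recover the curve itself. We use the following standard facts; see \cite{Reiner, BDcurves}.
\begin{itemize}
\item The order $\cA$ is contained in an order in $Q$ with hereditary stalks. The two coincide outside a finite set $\Sigma \subset X$, which we fix.
\item Over a hereditary local order, lattices are projective, and every bounded complex is isomorphic to the sum of its shifted cohomology modules.
\item Every object of $D^b(\cA)$ or $D^b(\cA_x)$ is represented by a bounded complex of lattices. The functor $D^b(\cA) \to D^b(\cA_x)$ is essentially surjective.
\end{itemize}

\begin{definition}\label{D:Classes}
Let $A$ be a local order and $J = \rad(A)$.
\begin{enumerate}
\item[(i)] $A$ is \emph{glued} if $J$ is a two-sided ideal of some hereditary overorder $H \supseteq A$.
\item[(ii)] $A$ has \emph{finite lattice type} if there is a lattice $L$ such that every lattice is a direct summand of some $L^r$.
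\end{enumerate}
\end{definition}

For a glued order we have the Cartesian square
\begin{equation}\label{E:Square}
\begin{CD}
A @>>> A/J \\
@VVV @VVV \\
H @>>> H/J,
\end{CD}
\end{equation}
as in \cite[Section 2]{BDreal}. The ring $H/J$ is a product of proper factor rings of hereditary noetherian prime rings. Hence it is serial and has only finitely many indecomposable modules \cite{EG}.

\begin{remark}
A local order has either of the two properties if its completion $\widehat A$ does. For (i), overorders of $A$ and of $\widehat A$ correspond bijectively, and heredity can be checked after completion. For (ii), choose $L$ so that $\widehat L$ has as a summand each of the finitely many indecomposable $\widehat A$-lattices occurring in completions of $A$-lattices. For any lattice $L'$, the identity of $\widehat{L'}$ then factors through a power of $\widehat L$. This condition descends by faithful flatness.
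\end{remark}

\begin{example}\label{Ex:Classes}
The following local orders belong to one of the two classes.
\begin{enumerate}
\item[(i)] Backstr\"om orders, for which $J = \rad(H)$, are glued. They include all nodal orders, in particular the real nodal orders classified in \cite{BDreal}.
\item[(ii)] Seminormal curve singularities are glued, with $H$ the normalization. They include split and non-split ordinary double points. They also include the union of the coordinate axes in $\mathbb A^r$, which has infinite lattice type for $r \ge 4$.
\item[(iii)] A singularity with completion $\kk + t^r\kk[[t]]$ is glued. For $r = 2$ this is the cusp.
\item[(iv)] Over an algebraically closed field of characteristic zero, the simple plane curve singularities $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ have finite lattice type \cite{GK}.
\end{enumerate}
\end{example}

For $F \in D^b(\cA)$, let $\cH^i(F)$ be its cohomology sheaves and $F_\eta = F \otimes K$ its generic fibre. Since $Q$ is semi-simple, we identify $F_\eta$ with its cohomology, which is a graded $Q$-module. A morphism $f$ is \emph{generically} zero, injective or surjective if $f_\eta$ has this property. We say that $f: E \to F$ \emph{lands in} a graded submodule $V \subseteq F_\eta$ if $\Img(f_\eta) \subseteq V$. The same terms are used over $\cA_x$, where only the components of $X$ through $x$ are taken into account.

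Let $\sHom^i(E,F)$ be the $i$-th cohomology sheaf of $R\sHom_{\cA}(E,F)$. It is a coherent $\cO_X$-module with stalks $\Hom(E_x, F_x[i])$. Since $X$ is a curve, there is a natural exact sequence
\begin{equation}\label{E:LocalGlobal}
0 \lar H^1\bigl(X, \sHom^{-1}(E,F)\bigr) \lar \Hom(E,F) \lar H^0\bigl(X, \sHom^0(E,F)\bigr) \lar 0.
\end{equation}
Morphisms in the left-hand term are called \emph{locally zero}. A generically surjective map of coherent sheaves is surjective on $H^1$, because its cokernel has finite support and $H^2$ vanishes.

\begin{lemma}\label{L:LocZero}
If $r: G \to C$ is generically surjective, then every locally zero morphism $F \to C$ factors through $r$.
\end{lemma}

\begin{proof}
The map $r_\eta$ splits. So $\sHom^{-1}(F,G) \to \sHom^{-1}(F,C)$ is generically surjective, hence surjective on $H^1$. Now use (\ref{E:LocalGlobal}).
\end{proof}

\begin{lemma}\label{L:Split}
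Suppose that $u: F \to C$ has its fibre in $\gen{G}_n$ and factors through an object $G' \in \gen{G}$. Then $F \in \gen{G}_{n+1}$.
\end{lemma}

\begin{proof}
Write $u = st$ with $s: G' \to C$. Let $E$ be the fibre of $(u,s): F \oplus G' \to C$. By the octahedral axiom, $E$ is an extension of $G'$ by the fibre of $u$. An automorphism of $F \oplus G'$ transforms $(u,s)$ into $(0,s)$, so $F$ is a direct summand of $E$.
\end{proof}

We also need the ghost lemma in the following form; compare \cite[Lemma 4.11]{Rouquier}. It follows by induction on $n$, since only finitely many shifts of $M$ are used in building a given object.

\begin{lemma}\label{L:Ghost}
For $Y \in \gen{M}_{n+1}$ there is $N \in \NN$ with the following property. A composition $Y \to C_1 \to \dots \to C_{n+1}$ is zero whenever each of its $n+1$ factors annihilates all morphisms from objects of $\gen{M}^N$.
\end{lemma}

\section{Complexes over local orders}\label{S:Local}

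In this section $A$ is a local order.

\begin{theorem}\label{T:Local}
Suppose that $A$ is glued or has finite lattice type. Then there is a finitely generated $A$-module $M$ with the following property. For every $F \in D^b(A)$ and every graded submodule $V \subseteq F_\eta$, there exist a distinguished triangle
\begin{equation}\label{E:Triangle}
Z \stackrel{z}\lar F \stackrel{a}\lar B \stackrel{\delta}\lar Z[1]
\end{equation}
and morphisms $\iota: I \to Z$ and $\varepsilon: B \to I[1]$ such that
\begin{enumerate}
\item[(a)] $Z$, $B$ and $I$ belong to $\gen{M}$;
\item[(b)] $\Img(z_\eta) = V$;
\item[(c)] $\iota$ is generically injective and $\delta - \iota[1]\varepsilon$ is generically zero.
\end{enumerate}
If $A$ is hereditary and $F$ is a complex of lattices concentrated in degrees $|i| \le N$, one can achieve $Z, B, I \in \gen{A}^N$.
\end{theorem}

\begin{proof}
Represent $F$ by a bounded complex of lattices with differential $d$.

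\smallskip
\noindent
\underline{Case A}. Let $A$ have finite lattice type, and put $M = L$. We use a variant of the usual triangle of cycles and boundaries; see for instance \cite{AAITY}. Let $Z^i \subseteq F^i$ consist of the cycles whose class in $F_\eta$ lies in $V$. Then $Z^i$ contains $d(F^{i-1})$, and $B^i = F^i/Z^i$ is torsion free. Thus $Z$ is a subcomplex of $F$, and both $Z$ and $B = F/Z$ are complexes of lattices with zero differential. This gives a triangle (\ref{E:Triangle}) satisfying (b).

\smallskip
\noindent
\underline{Case B}. Let $A$ be glued. Let $M$ be the direct sum of $H$, the simple $A$-modules and the indecomposable $H/J$-modules. Inside the complex $F \otimes K$ we have subcomplexes $JF \subseteq F \subseteq HF$. Since $JH = J = HJ$, the quotient $\bar F = HF/JF$ is a complex of $H/J$-modules. Corresponding to the square (\ref{E:Square}), there is an exact sequence of complexes
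\[
0 \lar F \lar HF \oplus F/JF \lar \bar F \lar 0.
\]
Apply Case A to the order $H$ and the pair $(HF, V)$. We get an exact sequence $0 \to Z' \to HF \to B' \to 0$, where $Z'$ and $B'$ are complexes of $H$-lattices with zero differential. Put $B = B' \oplus F/JF$ and let $a$ be the composition
\[
F \lar HF \oplus F/JF \lar B' \oplus F/JF.
\]
The complex $F/JF$ is a sum of shifts of simple $A$-modules, so $B \in \gen{M}$. Moreover, $\Ker(a_\eta) = V$, which gives (b).

The two maps composing $a$ have fibres $\bar F[-1]$ and $Z'$. By the octahedral axiom, the fibre $Z$ of $a$ is the fibre of the map $Z' \to HF \to \bar F$. This is a map of complexes of $H$-modules. Hence $Z$ comes from $D^b(H)$ and is the sum of its shifted cohomology modules. These fit into exact sequences of $H$-modules
\[
0 \lar \mathsf{Coker}\bigl(Z'^{\,i-1} \to H^{i-1}(\bar F)\bigr) \lar H^i(Z) \lar \Ker\bigl(Z'^{\,i} \to H^i(\bar F)\bigr) \lar 0.
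\]
The left term is an $H/J$-module. The right term is an $H$-lattice, so it is projective and the sequence splits. Therefore $Z \in \gen{M}$.

\smallskip
It remains to construct $I$. In both cases $Z$ and $B$ are direct sums of shifted lattices $Z^i_\circ$ and $B^i_\circ$ and of shifted modules of finite length. The morphism $\delta$ induces homomorphisms $B_\circ^{i-1} \to Z_\circ^{i}$. Let $I^i$ be their images and put $I = \bigoplus_i I^i[-i]$. In Case B, an $A$-linear map between $H$-lattices is $H$-linear, so each $I^i$ is an $H$-lattice. Thus $I \in \gen{M}$ in both cases. Let $\iota$ and $\varepsilon$ be the evident inclusion and projection. Then (c) holds, because a morphism over a semi-simple ring is determined by its effect on cohomology.

The last assertion is clear from Case A.
\end{proof}

\begin{remark}\label{R:Generic}
Since $z\delta[-1] = 0$ and $\delta a = 0$, and $\varepsilon$ is generically surjective by construction, both $z\iota$ and $\varepsilon a$ are generically zero.
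\end{remark}

For an arbitrary local order we have the following substitute. It is needed only for Theorem \ref{T:General}.

\begin{proposition}\label{P:LocalGeneral}
Let $H \supseteq A$ be a hereditary overorder and $n \ge 1$. Suppose that $D^b(A) = \gen{M}_{n+1}$, where $H$ is a direct summand of $M$. For every $C_0 \in D^b(A)$ there is $N \in \NN$ with the following property. Let
\[
G_j \stackrel{r_j}\lar C_j \stackrel{g_j}\lar C_{j+1} \lar G_j[1], \qquad 0 \le j \le n,
\]
be distinguished triangles such that every morphism from an object of $\gen{M}^N$ to $C_j$ factors through $r_j$. Then $g_{n-1} \cdots g_0 = r_n \alpha$ for some generically zero $\alpha$.

If $A = H = M$ and $C_0$ has cohomology only in degrees $|i| < N$, then this $N$ works.
\end{proposition}

\begin{proof}
Suppose first that $A = H = M$. Write $C_0 = P \oplus Y$, where $P \in \gen{A}^N$ and $Y$ has cohomology of finite length. Then $g_0$ vanishes on $P$. The object $Y$ is an extension of two objects of $\gen{A}^N$, so $g_1g_0$ vanishes on $Y$. Hence the restriction of $g_{n-1} \cdots g_0$ to $Y$ factors through $r_n$. Composing with the projection $C_0 \to Y$ gives $\alpha$.

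In general, choose $P \in \gen{H}$ and a generic isomorphism $p: P \to C_0$.

\smallskip
\noindent
\underline{Claim 1}. There is a non-zero-divisor $\tau \in \cO_{X,x}$ which annihilates the torsion of $\Hom(M[i],P)$ for all $i \in \mathbb Z$.

\smallskip
\noindent
\underline{Proof}. Choose a non-zero-divisor $t$ with $tH \subseteq A$. For an $A$-lattice $L$, the module $HL$ is a summand of some $H^r$. Multiplication by $t^2$ on $L$ factors as
\[
L \lar HL \lar H^r \stackrel{t}\lar A^r \lar H^r \lar HL \stackrel{t}\lar L.
\]
So $t^2$ annihilates $\Ext^j_A(L,-)$ for all $j > 0$. As $M$ and $P$ are bounded complexes of lattices, one fixed power of $t$ annihilates $\Hom(M[i],P)$ for all but finitely many $i$. The remaining modules are finitely generated. \qed

\smallskip
Complete $\tau: P \to P$ and $\tau p: P \to C_0$ to a morphism of distinguished triangles
\[
\begin{CD}
P @>{\tau}>> P @>{\rho}>> \bar P @>{\beta}>> P[1] \\
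@| @VV{p}V @VV{s}V @| \\
P @>{\tau p}>> C_0 @>{y}>> Y @>{\partial}>> P[1].
\end{CD}
\]
Then $Y_\eta = 0$. Choose $N$ so that $P \in \gen{M}^N$ and Lemma \ref{L:Ghost} applies to $Y$.

\smallskip
\noindent
\underline{Claim 2}. We have $g_0 = \gamma y$ for some $\gamma: Y \to C_1$ which annihilates all morphisms from objects of $\gen{M}^N$.

\smallskip
\noindent
\underline{Proof}. Since $g_0p = 0$, we can write $g_0 = \gamma y$. Then $\gamma s \rho = g_0 p = 0$, so $\gamma s = c\beta$ for some $c$. Replacing $\gamma$ by $\gamma - c\partial$, we may assume that $\gamma s = 0$.

Let $m: E \to Y$ with $E \in \gen{M}^N$. The morphism $\partial m$ is generically zero, so $\tau \partial m = 0$ by Claim 1. Hence $\partial m = \beta m'$ for some $m'$. Then $\partial(m - sm') = 0$, so $m = sm' + ym''$ for some $m'': E \to C_0$. It follows that $\gamma m = g_0m'' = 0$. \qed

\smallskip
By Lemma \ref{L:Ghost}, $g_n \cdots g_1\gamma = 0$. Thus $g_{n-1} \cdots g_1 \gamma = r_n\alpha'$ for some $\alpha'$, and we put $\alpha = \alpha' y$.
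\end{proof}

\section{Generalities on regular complexes and their approximations}\label{S:Regular}

A coherent sheaf $\cS$ on $X$ is called \emph{$c$-regular} if $H^1\bigl(X, \cS(c-1)\bigr) = 0$. Equivalently, $\pi_*\cS$ is the direct sum of a torsion sheaf and of line bundles of degree at least $-c$. The following facts are immediate from this description and from Section \ref{S:Basic}.
\begin{enumerate}
\item[(R1)] Torsion sheaves are $c$-regular for all $c$. The class of $c$-regular sheaves is closed under extensions. If $\cS$ is $c$-regular and $\cS \to \cS'$ is generically surjective, then $\cS'$ is $c$-regular.
\item[(R2)] If $\cS$ is $c$-regular and $b \ge c$, then $\cS$ is $b$-regular and $\cS(b)$ is globally generated.
\item[(R3)] For $m \ge b$, the multiplication map
\[
H^i\bigl(X, \cS(b)\bigr) \otimes H^0\bigl(\PP^1, \cO(m-b)\bigr) \lar H^i\bigl(X, \cS(m)\bigr)
\]
is surjective for $i = 1$. It is also surjective for $i = 0$ if $\cS$ is $b$-regular.
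\end{enumerate}

Let $F \in D^b(\cA)$ and let $V \subseteq F_\eta$ be a graded $Q$-submodule. We denote by $\sHom^i(E,F)_V \subseteq \sHom^i(E,F)$ the subsheaf of sections landing in $V[i]$, and we put $\cH^i(F)_V = \sHom^i(\cA,F)_V$. For $V = 0$ these are the torsion subsheaves.

\begin{definition}
The pair $(F,V)$ is \emph{$c$-regular} if all sheaves $\cH^i(F)_V$ are $c$-regular. The object $F$ is \emph{$c$-regular} if $(F,F_\eta)$ is. An object $E$ is \emph{$e$-bounded} if it admits a generically injective morphism to an object of $\gen{\cA(e)}$.
\end{definition}

The pair $(F,0)$ is $c$-regular for every $c \in \mathbb Z$. By Serre's theorem and (\ref{E:LocalGlobal}), any given object is $e$-regular and $e$-bounded for all sufficiently large $e$.

\begin{lemma}\label{L:HomRegular}
If $E$ is $e$-bounded and $(F,V)$ is $c$-regular, then all sheaves $\sHom^i(E,F)_V$ are $(c+e)$-regular.
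\end{lemma}

\begin{proof}
Let $E \to P$ be generically injective, where $P$ is a finite sum of shifts of $\cA(e)$. It splits generically, so $\sHom^i(P,F)_V \to \sHom^i(E,F)_V$ is generically surjective. The source is a sum of sheaves $\cH^j(F)_V(-e)$. Now apply (R1).
\end{proof}

\begin{proposition}\label{P:Approx}
Let $e \ge 1$, and let $M \in D^b(\cA)$ be an $e$-regular and $e$-bounded object having $\cA$ as a direct summand. Let $(F,V)$ be $c$-regular and $N \in \NN$. Then there is a morphism $p: G \to F$ with $G \in \gen{M(-c-e)}$ and the following properties.
\begin{enumerate}
\item[(a)] $\Img(p_\eta) = V$.
\item[(b)] For every $x \in X$, each morphism from an object of $\gen{M_x}^N$ to $F_x$ which lands in $V$ factors through $p_x$.
\item[(c)] Let $p': G' \to F$ land in $V$, where $G'$ is $(c+2e)$-regular, possibly zero. Then the cone of $(p,p'): G \oplus G' \to F$ is $(c+2e)$-regular.
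\end{enumerate}
\end{proposition}

\begin{proof}
Put $b = c+e$. Enlarge $N$ so that $\cH^j(F) = 0$ for $|j| \ge N$. For each $j$ with $|j| \le N$, choose a basis of the finite-dimensional space of morphisms $M(-b)[-j] \to F$ landing in $V$. Let $p$ be the sum of all these morphisms.

By Lemma \ref{L:HomRegular} and (R2), the sheaves $\sHom^j(M,F)_V(b)$ are globally generated. By (\ref{E:LocalGlobal}), their sections come from morphisms. This proves (b). Since $\cA$ is a summand of $M$, it also proves (a).

For (c), let $C$ be the cone, let $g: F \to C$ be the canonical morphism, and put $m = c+2e-1$. Note that $m \ge b$. By (\ref{E:LocalGlobal}), we have to show that every locally zero morphism $\xi: \cA(-m)[-j] \to C$ vanishes.

The composition of $\xi$ with $C \to (G \oplus G')[1]$ is locally zero. It is therefore zero, because $G \oplus G'$ is $(m+1)$-regular. Hence $\xi = g\xi'$ for some $\xi'$. Since $\xi_\eta = 0$, the morphism $\xi'$ lands in $\Ker(g_\eta) = V$.

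For $l \in \mathbb Z$, let $W_l$ be the space of morphisms $\cA(-l)[-j] \to F$ landing in $V$. We have exact sequences
\[
0 \lar H^1\bigl(X, \cH^{j-1}(F)(l)\bigr) \lar W_l \lar H^0\bigl(X, \cH^j(F)_V(l)\bigr) \lar 0.
\]
By (R3), the map $W_b \otimes H^0\bigl(\PP^1, \cO(m-b)\bigr) \to W_m$ is surjective. All elements of $W_b$ factor through $p$. So $\xi'$ factors through $p$, and $\xi = 0$.
\end{proof}

We also need the dual statement. Let $\omega$ be the dualizing sheaf of $X$. The functor $F \mapsto F^\vee = R\sHom_{\cO_X}(F,\omega)$ is a duality between $D^b(\cA)$ and $D^b(\cA^{\mathrm{op}})$, compatible with localization. Let $V^\perp \subseteq F^\vee_\eta$ be the annihilator of $V \subseteq F_\eta$. Let $\Omega$ be the dual of the right module $\cA$.

From now on we call a pair $(M,e)$ \emph{admissible} if $e \ge 1$, both $\cA$ and $\Omega$ are direct summands of $M$, and both $M$ and $M^\vee$ are $e$-regular and $e$-bounded. Every object of $D^b(\cA)$ is a summand of some $M$ such that $(M,e)$ is admissible for large $e$.

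\begin{corollary}\label{C:Dual}
Let $(M,e)$ be admissible, let $(F^\vee, V^\perp)$ be $e$-regular and let $N \in \NN$. Then there is a morphism $q: F \to G$ with $G \in \gen{M(2e)}$ and the following properties.
\begin{enumerate}
\item[(a)] For every $x \in X$, each morphism from $F_x$ to an object of $\gen{M_x}^N$ which generically annihilates $V$ factors through $q_x$.
\item[(b)] The cone $T$ of $q$ is $4e$-bounded.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition \ref{P:Approx} to $\cA^{\mathrm{op}}$, $M^\vee$ and $(F^\vee,V^\perp)$, and dualize. This gives (a) and shows that $T^\vee$ is $3e$-regular. By (R2) and (\ref{E:LocalGlobal}), some object of $\gen{\cA^{\mathrm{op}}(-3e)}$ maps generically surjectively to $T^\vee$. Hence $T$ maps generically injectively to an object of $\gen{\Omega(3e)}$. As $\Omega$ is $e$-bounded, (b) follows.
\end{proof}

The next lemma replaces the Harder--Narasimhan filtration used in \cite{Orlov}.

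\begin{lemma}\label{L:Threshold}
Let $(M,e)$ be admissible. For every $F \in D^b(\cA)$ there is a graded submodule $V \subseteq F_\eta$ such that both $(F,V)$ and $(F^\vee,V^\perp)$ are $e$-regular.
\end{lemma}

\begin{proof}
By (R1), the sheaf $\cH^i(F)$ has a largest $e$-regular $\cA$-submodule $\cS^i$. Put $\mathcal N^i = \cH^i(F)/\cS^i$. A section of $\mathcal N^i$ generates a quotient of $\cA$, which is $e$-regular. By maximality of $\cS^i$, we get $H^0(X,\mathcal N^i) = 0$. In particular, $\mathcal N^i$ is torsion free.

Let $V$ be the generic fibre of $\bigoplus_i \cS^i[-i]$. Then $\cH^i(F)_V = \cS^i$, so $(F,V)$ is $e$-regular. The exact sequence
\[
0 \lar \mathcal{E}xt^1_{\cO_X}\bigl(\cH^{i+1}(F),\omega\bigr) \lar \cH^{-i}(F^\vee) \lar \sHom_{\cO_X}\bigl(\cH^i(F),\omega\bigr) \lar 0
\]
shows that $\cH^{-i}(F^\vee)_{V^\perp}$ is an extension of $\sHom_{\cO_X}(\mathcal N^i,\omega)$ by a torsion sheaf. By Serre duality, $H^1\bigl(X,\sHom_{\cO_X}(\mathcal N^i,\omega)\bigr)$ is dual to $H^0(X,\mathcal N^i) = 0$. So $(F^\vee,V^\perp)$ is $1$-regular, hence $e$-regular.
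\end{proof}

\section{Rouquier dimension of projective curves}\label{S:Main}

The category $D^b(\cA)$ is Krull--Schmidt and contains infinitely many non-isomorphic simple $\cA$-modules. Since $\gen{G}$ has only finitely many indecomposable objects up to shift, we always have
\begin{equation}\label{E:Lower}
\dim D^b(\cA) \ge 1.
\end{equation}

\begin{theorem}\label{T:Main}
Let $\cA$ be an order on $X$. Suppose that each local order $\cA_x$ is glued or has finite lattice type. Then $\dim D^b(\cA) = 1$.
\end{theorem}

\begin{proof}
For each $x \in \Sigma$, extend the module provided by Theorem \ref{T:Local} to a coherent $\cA$-module. Choose an admissible pair $(M,e)$ such that all these extensions are summands of $M$. We shall prove that $D^b(\cA) = \gen{G}_2$ for
\[
G = M(-4e) \oplus M(-2e) \oplus M(2e) \oplus M(5e).
\]

Let $F \in D^b(\cA)$ and choose $V$ as in Lemma \ref{L:Threshold}. At each $x \in X$, apply Theorem \ref{T:Local} to $(F_x,V)$. There is one $N$ such that the resulting objects $Z$, $B$, $I$ and $I[1]$ belong to $\gen{M_x}^N$ for all $x$. Indeed, $\Sigma$ is finite, and at the other points we use the last assertion of that theorem.

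With this $N$, we choose four morphisms.
\begin{enumerate}
\item[(i)] Let $p_+: G_+ \to F$ be given by Proposition \ref{P:Approx} for $(F,V)$ and $c = e$. Thus $G_+ \in \gen{M(-2e)}$.
\item[(ii)] Let $p_0: G_0 \to F$ be given by Proposition \ref{P:Approx} for $(F,0)$ and $c = -6e$. Thus $G_0 \in \gen{M(5e)}$, and the cone $C_0$ of $p_0$ is $(-4e)$-regular.
\item[(iii)] Let $q: F \to G_1$ be given by Corollary \ref{C:Dual}. Thus $G_1 \in \gen{M(2e)}$, and the cone $T$ of $q$ is $4e$-bounded.
\item[(iv)] Form the distinguished triangle
\[
G_+ \oplus G_0 \xrightarrow{(p_+,\,p_0)} F \stackrel{g}\lar C \xrightarrow{\partial = (\partial_+,\,\partial_0)} G_+[1] \oplus G_0[1].
\]
By Proposition \ref{P:Approx}(c), the object $C$ is $3e$-regular. Let $r: G_2 \to C$ be given by Proposition \ref{P:Approx} for $(C,C_\eta)$ and $c = 3e$. Thus $G_2 \in \gen{M(-4e)}$, and $r$ is generically surjective.
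\end{enumerate}
By Lemma \ref{L:Split}, it is enough to show that $g$ factors through $G_1 \oplus G_2$.

The octahedral axiom gives a distinguished triangle
\[
C_0 \stackrel{\jmath}\lar C \stackrel{\partial_+}\lar G_+[1] \lar C_0[1].
\]
Put $U = \Img(\jmath_\eta) = \Ker\bigl((\partial_+)_\eta\bigr)$. Consider the map of coherent sheaves
\[
\Phi: \sHom^0(G_1,C)_U \oplus \sHom^0(F,G_2)_0 \lar \sHom^0(F,C), \qquad (\varphi,\alpha) \mapsto \varphi q + r\alpha.
\]
Its second summand is the torsion sheaf of generically zero local morphisms.

\smallskip
\noindent
\underline{Claim 1}. For every $x \in X$, the germ $g_x$ lies in the image of $\Phi_x$.

\smallskip
\noindent
\underline{Proof}. We work in $D^b(\cA_x)$ and omit the index $x$. We use the triangle (\ref{E:Triangle}) and the morphisms $\iota$ and $\varepsilon$.

The morphism $z$ lands in $V$, and $z\iota$ is generically zero by Remark \ref{R:Generic}. By (i) and (ii), we can write
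\[
z = p_+\zeta \quad\text{and}\quad z\iota = p_0\kappa
\]
with $\zeta: Z \to G_+$ and $\kappa: I \to G_0$. Complete $(\zeta,0): Z \to G_+ \oplus G_0$ and the identity of $F$ to a morphism of triangles. This gives $h: B \to C$ with
\[
ha = g \quad\text{and}\quad \partial_+ h = \zeta[1]\delta.
\]
The morphism $(\zeta\iota,-\kappa): I \to G_+ \oplus G_0$ has zero composition with $(p_+,p_0)$. Hence there is $\lambda: I[1] \to C$ with $\partial_+\lambda = (\zeta\iota)[1]$. Put $h' = h - \lambda\varepsilon$. Then
\[
\partial_+ h' = \zeta[1]\bigl(\delta - \iota[1]\varepsilon\bigr)
\]
is generically zero, so $h'$ lands in $U$. Moreover,
\[
g = h'a + \lambda\varepsilon a.
\]
The morphism $a$ generically annihilates $V$. By (iii), we have $a = a'q$ for some $a'$. By (iv), we have $\lambda = r\lambda'$ for some $\lambda'$. Put $\varphi = h'a'$ and $\alpha = \lambda'\varepsilon a$. Then $\varphi$ lands in $U$, the morphism $\alpha$ is generically zero by Remark \ref{R:Generic}, and $g = \varphi q + r\alpha$. \qed

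\smallskip
\noindent
\underline{Claim 2}. We have $H^1\bigl(X,\Ker\Phi\bigr) = 0$.

\smallskip
\noindent
\underline{Proof}. Let $t: G_1 \to T$ be the canonical morphism. Since $tq = 0$, the rule $\psi \mapsto (\jmath\psi t,0)$ defines a map of sheaves
\[
\sHom^0(T,C_0) \lar \Ker\Phi.
\]
The generic fibre of $\Ker\Phi$ consists of the maps $\varphi: (G_1)_\eta \to U$ with $\varphi q_\eta = 0$. As $Q$ is semi-simple, such a map factors through $t_\eta$, and then lifts along the surjection $(C_0)_\eta \to U$. So our map of sheaves is generically surjective.

By (ii), (iii) and Lemma \ref{L:HomRegular}, its source is $0$-regular. By (R1) and (R2), the sheaf $\Ker\Phi$ is $1$-regular, as asserted. \qed

\smallskip
By Claim 1, the section defined by $g$ belongs to $H^0(X,\Img\Phi)$. By Claim 2, it lifts to a global section of the source of $\Phi$. Using (\ref{E:LocalGlobal}), we obtain morphisms $\varphi: G_1 \to C$ and $\alpha: F \to G_2$ such that $g - \varphi q - r\alpha$ is locally zero. By Lemma \ref{L:LocZero}, this difference factors through $r$. Hence $g$ factors through $G_1 \oplus G_2$, and $F \in \gen{G}_2$. Together with (\ref{E:Lower}), this proves the theorem.
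\end{proof}

Combining Theorem \ref{T:Main} with Example \ref{Ex:Classes}, we get the following.

\begin{corollary}
The bounded derived category of coherent sheaves has dimension one for each of the following projective curves.
\begin{enumerate}
\item[(a)] Seminormal curves over any field. These include all nodal curves, in particular all stable curves.
\item[(b)] Non-commutative curves over any field whose local orders are nodal or, more generally, Backstr\"om.
\item[(c)] Curves with simple plane singularities over an algebraically closed field of characteristic zero.
\end{enumerate}
\end{corollary}

\begin{example}
Let $X$ be a rational nodal curve over an algebraically closed field, with normalization $\nu: \widetilde X \to X$. Consider its Auslander order $\cA = \mathcal{E}nd_{\cO_X}(\cO_X \oplus \nu_*\cO_{\widetilde X})$, whose local orders are nodal. By \cite{BDtilting}, there is a finite-dimensional algebra $\Lambda_X$ of global dimension at most two with $D^b(\cA) \simeq D^b(\Lambda_X)$. Therefore $\dim D^b(\Lambda_X) = 1$ for every such $X$, regardless of the representation type of $\Lambda_X$.
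\end{example}

We now drop all assumptions on the singularities.

\begin{theorem}\label{T:General}
Let $\cA$ be any order on $X$, and let $n$ be the maximum of $1$ and the numbers $\dim D^b(\cA_x)$ for $x \in \Sigma$. Then
\[
n \le \dim D^b(\cA) \le n+1.
\]
\end{theorem}

\begin{proof}
The lower bound follows from (\ref{E:Lower}) and the essential surjectivity of the functors $D^b(\cA) \to D^b(\cA_x)$.

For the upper bound we may assume that $n$ is finite. Choose an admissible pair $(M,e)$ such that, for each $x \in \Sigma$, we have $D^b(\cA_x) = \gen{M_x}_{n+1}$ and some hereditary overorder of $\cA_x$ is a summand of $M_x$. Put
\[
G = \bigoplus_{j=1}^{n+2} M(-2je).
\]

Let $F \in D^b(\cA)$. Lemma \ref{L:Threshold} and Proposition \ref{P:Approx} give a morphism to $F$ from an object of $\gen{M(-2e)}$ whose cone $C_0$ is $3e$-regular. It suffices to show that $C_0 \in \gen{G}_{n+1}$.

Choose $N$ so that Proposition \ref{P:LocalGeneral} applies to $(C_0)_x$ for every $x \in X$. For $x \notin \Sigma$ we use its last assertion. Applying Proposition \ref{P:Approx} successively to the pairs $\bigl(C_j,(C_j)_\eta\bigr)$, we get distinguished triangles
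\[
G_j \stackrel{r_j}\lar C_j \stackrel{g_j}\lar C_{j+1} \lar G_j[1], \qquad 0 \le j \le n.
\]
Here $C_j$ is $(2j+3)e$-regular, $G_j \in \gen{M(-(2j+4)e)}$, and $r_j$ is generically surjective.

The fibre of $u = g_{n-1} \cdots g_0$ belongs to $\gen{G}_n$. By Proposition \ref{P:LocalGeneral}, every germ of $u$ lies in the image of
\[
\sHom^0(C_0,G_n)_0 \lar \sHom^0(C_0,C_n), \qquad \alpha \mapsto r_n\alpha.
\]
The source is a torsion sheaf, so the kernel has no $H^1$. Hence there is a morphism $\alpha: C_0 \to G_n$ such that $u - r_n\alpha$ is locally zero. By Lemma \ref{L:LocZero}, the morphism $u$ factors through $G_n$. Lemma \ref{L:Split} now gives $C_0 \in \gen{G}_{n+1}$.
\end{proof}

\begin{remark}
Some assumption on the singularities is necessary in Theorem \ref{T:Main}. For a local complete intersection $R$ of codimension $c$, the stable derived category of $R$ has dimension at least $c-1$ by \cite{BIKO}, and hence so does $D^b(R)$. So the dimension is unbounded on the class of all reduced projective curves. Theorem \ref{T:General} shows that this growth is caused by the individual singularities alone, and not by their number or by the genus. We do not know whether the value $n+1$ in Theorem \ref{T:General} ever occurs.
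\end{remark}

\end{document}
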